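\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cor}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Derb}{\mathsf{D}^{\mathrm b}}
\newcommand{\Dr}{\mathsf{D}^{\mathrm b}_{\mathrm r}}
\newcommand{\Dwr}{\mathsf{D}^{\mathrm b}_{\mathrm{wr}}}
\newcommand{\RD}{\mathrm{D}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
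\newcommand{\rhom}{\mathrm{R}\mathscr{H}\!om}
\newcommand{\shc}{\mathscr{C}}
\newcommand{\shd}{\mathscr{D}}
\newcommand{\she}{\mathscr{E}}
\newcommand{\shh}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}{\medskip\noindent}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Reflexive sheaves and the interleaving distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cor$ be a field. By~\cite{PSW21}, the interleaving pseudo-distance separates the sheaves of $\cor$-modules which are constructible up to infinity, and by~\cite{GV22} it separates the limits of constructible sheaves. We determine the largest triangulated category to which these results extend. On a connected non-compact manifold with a suitable metric, it is the category of sheaves which are reflexive for Verdier duality: any strictly larger triangulated category contains two non-isomorphic sheaves at distance zero. On a compact manifold it is a bigger category, which we describe. We also prove that on any good metric space, a reflexive sheaf is isomorphic to every sheaf at distance zero from it.
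\end{abstract}

\section{Introduction}

Interleavings of persistence modules go back to~\cite{CCGGO09} and, for several parameters, to~\cite{Les15}. M.~Kashiwara and P.~Schapira~\cite{KS18} defined an analogous pseudo-distance for derived sheaves on a vector space, and F.~Petit and P.~Schapira~\cite{PS20} extended it to good metric spaces. Two sheaves at distance zero need not be isomorphic, as N.~Berkouk and G.~Ginot showed in~\cite{BG18}, where they also proved that this does not happen for constructible sheaves on the line. F.~Petit, P.~Schapira and L.~Waas~\cite[Th.~3.4]{PSW21} then proved that distance zero implies isomorphism for sheaves constructible up to infinity, in any dimension. S.~Guillermou and C.~Viterbo~\cite[Prop.~B.8]{GV22} obtained the same conclusion for all limits of constructible sheaves, the distance being given by a real analytic Hamiltonian. The paper~\cite{AIKL25} treats weakly constructible sheaves whose microsupport is displaced by the flow, and U.~Bauer, C.~Gusel and L.~Scoccola~\cite{BGS26} treat q-tame multiparameter persistence modules. All these results give sufficient conditions.

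Here we give a condition which is necessary and sufficient. Call a sheaf $F$ reflexive if the biduality morphism $F\to\RD\RD F$ is an isomorphism. We first show that on any good metric space, a reflexive sheaf is isomorphic to every sheaf at distance zero from it (Theorem~\ref{th:refl}). The space need not be a manifold and there is no condition at infinity. Our main result (Theorem~\ref{th:main}) concerns a connected real analytic manifold $X$, with a distance as in~\cite{PSW21}, and a triangulated category $\shc$ containing the reflexive sheaves. If the balls are subanalytic, it is enough that $\shc$ contain the limits of constructible sheaves. We prove that \emph{if $X$ is not compact, the pseudo-distance is a distance on $\shc$ if and only if all objects of $\shc$ are reflexive.} If $X$ is compact, the same holds with a weaker notion of reflexivity, which allows local systems of infinite rank. In that case the sufficient condition alone is strictly more general than that of~\cite{GV22}.

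The proof of sufficiency follows the scheme of~\cite[App.~B]{GV22}: one exhausts the space, shows that certain maps have finite rank, and applies the Mittag-Leffler criterion. A similar argument is used in~\cite{KS18} to decompose sheaves on the line. We get the finiteness from reflexivity instead of constructible approximations. For the necessity, we modify a non-reflexive sheaf by reflexive ones until it receives a non-zero morphism which is killed by every thickening. This idea is modeled on the use of phantom maps to construct spaces of the same $n$-type for all $n$~\cite{Gr66}.

\section{Review}

We fix a field $\cor$ and use the notations of~\cite{KS90}. A \emph{sheaf} on $X$ is an object of the bounded derived category $\Derb(\cor_X)$. Subcategories are full and closed under isomorphisms. We write $\Hom^*$ and $H^*$ for the sums over all degrees, $V^\vee$ for the dual of a vector space $V$, and $U'\Subset U$ if $U'$ has compact closure contained in $U$. We set $\N=\{1,2,\dots\}$ and denote by $\cor^{(\N)}\subset\cor^\N$ the space of sequences with finite support.

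\subsection{Kernels}

All our spaces are good, that is, Hausdorff, locally compact, countable at infinity and of finite flabby dimension. Hence uniformly bounded families of sheaves have sums and products in $\Derb(\cor_X)$. Set $\RD=\rhom(\,\cdot\,,\omega_X)$. For $Z$ locally closed, one has
\begin{equation}\label{eq:verdier}
\Hom(F,\RD\cor_Z)\simeq\Hom(\cor_Z,\RD F)\simeq H^0_c(Z;F)^\vee .
\end{equation}
Let $q_1,q_2\colon X\times X\to X$ be the projections. A kernel $K\in\Derb(\cor_{X\times X})$ defines the functor $F\mapsto F\circ K=\mathrm{R}q_{2!}(q_1^{-1}F\otimes K)$. This functor commutes with direct sums, and its right adjoint is $G\mapsto\mathrm{R}q_{1*}\rhom(K,q_2^!G)$. Setting $\shh=\rhom(q_1^{-1}F,q_2^!G)$, one has for $V,W$ open in $X$ (see~\cite[\S3.1]{KS90})
\begin{equation}\label{eq:H}
\begin{aligned}
\RHom(F\circ K,G)&\simeq\RHom(K,\shh),\\
\rsect(V\times W;\shh)&\simeq\RHom(\rsect_c(V;F),\rsect(W;G)).
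\end{aligned}
\end{equation}

\subsection{Distances}

Let $(X,d)$ be a metric space. Denote by $B_a(x)$ and $B^\circ_a(x)$ the closed and open balls, and by $\Delta_a$ and $\Delta_a^\circ$ the subsets $\{d\leq a\}$ and $\{d<a\}$ of $X\times X$. Set $\Delta=\Delta_0$. The metric space is \emph{good} in the sense of~\cite{PS20} if its topology is good and there is $\alpha>0$ with the following properties, for $a,b\geq0$ and $a+b\leq\alpha$:
\begin{enumerate}[(i)]
\item the sets $B_a(x)\cap B_b(y)$ are empty or contractible,
\item $q_1$ and $q_2$ are proper on $\Delta_a$,
\item $B_a(x)\cap B_b(y)\neq\varnothing$ whenever $d(x,y)\leq a+b$.
\end{enumerate}

By~\cite[\S2.1]{PS20}, the kernels $\cor_{\Delta_a}$, $0\leq a\leq\alpha$, extend to a monoidal presheaf of kernels on $(\R_{\geq0},+)$. We thus have triangulated functors $\Phi_a$ for $a\geq0$, with $\Phi_aF=F\circ\cor_{\Delta_a}$ if $a\leq\alpha$, morphisms $\rho_a\colon\Phi_a\to\id$, and isomorphisms $\Phi_a\Phi_b\simeq\Phi_{a+b}$. Under these isomorphisms, $\rho_a(\Phi_bF)$ and $\Phi_b(\rho_a(F))$ are the same morphism $\Phi_{a+b}F\to\Phi_bF$, which we still denote by $\rho_a$. One has $\rho_a\rho_b=\rho_{a+b}$, and $f\rho_a=\rho_a\Phi_a(f)$ for every morphism $f$. For $t+a\leq\alpha$,
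\begin{equation}\label{eq:balls}
\rsect(B_t(x);\Phi_aF)\simeq\rsect(B_{t+a}(x);F),\qquad \Phi_a\cor_{B_t(x)}\simeq\cor_{B_{t+a}(x)},
\end{equation}
and $\rho_a$ corresponds to the restriction morphisms.

An \emph{$a$-isomorphism} between $F$ and $G$ is a pair $u\colon\Phi_aF\to G$, $v\colon\Phi_aG\to F$ with $v\Phi_a(u)=\rho_{2a}$ and $u\Phi_a(v)=\rho_{2a}$. The infimum of the $a$ for which such a pair exists is denoted by $\dist(F,G)\in[0,+\infty]$. We say that $\dist$ \emph{is a distance} on a subcategory if any two of its objects at distance zero are isomorphic. We say that $F$ is a \emph{limit} of the sheaves $F_j$ if $\dist(F,F_j)\to0$.

Denote by $C_aF$ a cone of $\rho_a\colon\Phi_aF\to F$. For $a\leq\alpha$ we take $C_aF=F\circ\cor_{\Delta_a\setminus\Delta}[1]$, so that $C_a$ is a triangulated functor. Call $F$ \emph{$a$-small} if $\rho_a(F)=0$. The next lemma is standard.

\begin{lemma}\label{le:small}
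\begin{enumerate}[\rm(i)]
\item The sheaf $C_aF$ is $2a$-small.
\item If $h\colon F\to G$ has an $a$-small cone, then $\dist(F,G)\leq2a$.
\item Sums and products of uniformly bounded families of $a$-small sheaves are $a$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the triangle $\Phi_aF\to F\xrightarrow{p}C_aF\xrightarrow{\partial}\Phi_aF[1]$. One has $\partial\rho_a=\Phi_a(\rho_a[1]\circ\partial)=0$, so $\rho_a(C_aF)=pw$ for some $w$. Then $\rho_{2a}(C_aF)=pw\rho_a=p\rho_a\Phi_a(w)=0$.

\step(ii) Since the cone is $a$-small, there are $v,v'\colon\Phi_aG\to F$ with $hv=\rho_a$ and $v'\Phi_a(h)=\rho_a$. One has $v'\rho_a=v'\Phi_a(hv)=\rho_a\Phi_a(v)=v\rho_a$. Calling this morphism $w$, we get $hw=\rho_{2a}$ and $w\Phi_{2a}(h)=\rho_{2a}$. Hence $(h\rho_{2a},w)$ is a $2a$-isomorphism.

\step(iii) Compose $\rho_a$ with the injections, using that $\Phi_a$ commutes with sums, or with the projections.
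\end{proof}

A point $x$ being fixed, set $B_t=B_t(x)$ and
\[
P_{s,t}=\cor_{B_t\setminus B_s}=\ker(\cor_{B_t}\to\cor_{B_s}),\qquad 0<s<t\leq\alpha .
\]
This sheaf is $2(t-s)$-small by Lemma~\ref{le:small}. For $s\leq s'$ and $t\leq t'$ there is a natural morphism $P_{s',t'}\to P_{s,t}$, which is zero if $t\leq s'$. For $t+a\leq\alpha$ one has $\Phi_aP_{s,t}\simeq P_{s+a,t+a}$, and $\rho_a$ is the natural morphism.

In Section~\ref{sec:main}, we shall assume:
\begin{equation}\label{hyp:X}
\left\{\parbox{0.8\textwidth}{$X$ is a connected real analytic manifold with a good distance, and for $0<a\leq\alpha$ the kernel $\cor_{\Delta_a}$ is invertible, with inverse $\cor_{\Delta_a^\circ}\otimes q_2^{-1}\omega_X$.}\right.
\end{equation}
One is free to decrease $\alpha$. By~\cite[Prop.~2.2.3]{PS20}, the condition on the kernels follows from hypothesis~(2.4) of~\cite{PSW21}. It holds for finite-dimensional normed spaces and for complete Riemannian manifolds with positive convexity radius. We do not ask the distance to be subanalytic.

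\subsection{Constructible sheaves}

A sheaf $F$ is \emph{reflexive} if the natural morphism $F\to\RD\RD F$ is an isomorphism. Reflexive sheaves form a triangulated subcategory $\Dr(\cor_X)$, stable under direct summands and under $\RD$. It contains the cohomologically constructible sheaves~\cite[\S3.4]{KS90}. In particular, on a real analytic manifold it contains all $\R$-constructible sheaves, whatever their behavior at infinity.

\section{Reflexive sheaves}

In this section, $X$ is an arbitrary good metric space. We start with a remark of linear algebra which will serve three times.

\begin{lemma}\label{le:flag}
Let $N_1\subset N_2\subset\cdots$ be subspaces of infinite codimension of a vector space $E$. There are linear forms $\lambda_j$ on $E$ such that $\lambda_j(N_j)=0$ and the image of $(\lambda_j)_j\colon E\to\cor^\N$ is $\cor^{(\N)}$.
\end{lemma}

\begin{proof}
Choose a basis of $E$ containing a basis of each $N_j$. Choose pairwise distinct basis vectors $e_j\notin N_j$, and take the corresponding coordinates.
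\end{proof}

For open sets $U_2\subset U_1$, set $H^*(U_1,U_2;F)=\Hom^*(\cor_{U_1\setminus U_2},F)$. Conditions (b)--(d) below are forms of Wilder's property $(P,Q)$, a sheaf analogue of q-tameness. The Mayer--Vietoris argument which relates them is classical (see~\cite[\S II.17]{Br97} and~\cite[\S V.3]{Bo84}).

\begin{proposition}\label{pro:tame}
For a sheaf $F$ on a metrizable good space $Y$, the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $F$ is reflexive.
\item For every $y\in Y$, every open neighborhood $U$ of $y$ contains an open neighborhood $V$ of $y$ such that $H^*(U;F)\to H^*(V;F)$ has finite rank.
\item For all open sets $U_2\subset U_1$ and $V_2\subset V_1$ with $V_i\Subset U_i$, the map $H^*(U_1,U_2;F)\to H^*(V_1,V_2;F)$ has finite rank.
\item The same condition as {\rm(b)} holds for the maps $H^*_c(V;F)\to H^*_c(U;F)$.
\end{enumerate}
\end{proposition}

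\begin{proof}
We often omit the coefficients $F$.

\step(b)$\Rightarrow$(c). We first show, by induction on $p$, that $H^p(U)\to H^p(K)$ has finite rank for $U$ open and $K\subset U$ compact. This is clear for $p\ll0$. Fix $U$, and consider the compact sets having a compact neighborhood $L\subset U$ for which $H^p(U)\to H^p(L)$ has finite rank. By (b), it is enough to show that the union of two such sets $K_1,K_2$ is again one. Let $L_1,L_2$ be the given neighborhoods, and let $L_i'\subset\Int L_i$ be smaller ones. A subspace of finite codimension of $H^p(U)$ vanishes on $L_1$ and on $L_2$. Its image in $H^p(L_1\cup L_2)$ comes from $H^{p-1}(L_1\cap L_2)$, which by induction has finite-dimensional image in $H^{p-1}(L'_1\cap L'_2)$. Hence $H^p(U)\to H^p(L'_1\cup L'_2)$ has finite rank.

Now choose open sets $W_2\subset W_1$ with $V_i\Subset W_i\Subset U_i$. A subspace of finite codimension of $H^p(U_1,U_2)$ vanishes in $H^p(W_1)$. Its image in $H^p(W_1,W_2)$ comes from $H^{p-1}(W_2)$, which has finite-dimensional image in $H^{p-1}(V_2)$. This proves (c).

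\step(c)$\Rightarrow$(d). Let $K\subset\Int K'$ be compact sets and let $W\supset K'$ be open and relatively compact. Applying (c) to $(Y,Y\setminus K)$ and $(W,W\setminus K')$, we find that
\begin{equation}\label{eq:supp}
H^*_K(Y;F)\to H^*_{K'}(Y;F)\text{ has finite rank.}
\end{equation}
For $V\Subset U$, the map $H^*_c(V)\to H^*_c(U)$ factors through such a map.

\step(d)$\Rightarrow$(b). By~\eqref{eq:verdier}, the sheaf $\RD F$ satisfies (b), hence~\eqref{eq:supp}. The map~\eqref{eq:supp} for $\RD F$ is the transpose of $H^*(K';F)\to H^*(K;F)$.

\step(a)$\Leftrightarrow$(b). Let $K_0\supset K_1\supset\cdots$ be a basis of compact neighborhoods of $y$, with $K_{j+1}\subset\Int K_j$, and set $E_j=H^*(K_j;F)$. The systems $H^*_c(\Int K_j;\RD F)$ and $H^*_{K_j}(Y;\RD F)=E_j^\vee$ are interlaced. So, up to sign, the biduality morphism induces at $y$ the canonical map $\varinjlim E_j\to\varinjlim E_j^{\vee\vee}$. This map is injective. If $E_j\to E_l$ has finite rank, its double transpose takes its values in $E_l$. Hence (b) implies (a).

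If (b) fails, we may assume that all the maps $f_j\colon E_0\to E_j$ have infinite rank. Apply Lemma~\ref{le:flag} to their kernels, and choose $\xi\in E_0^{\vee\vee}$ with $\xi(\lambda_j)=1$ for all $j$. If (a) holds, then $v=f_l^{\vee\vee}(\xi)$ belongs to $E_l$ for some $l$. Every linear form vanishing on the image of $f_l$ vanishes on $v$, so $v=f_l(e)$ with $e\in E_0$. For $j\geq l$ the form $\lambda_j$ factors through $f_l$, whence $\lambda_j(e)=\xi(\lambda_j)=1$. This contradicts $(\lambda_j(e))_j\in\cor^{(\N)}$.
\end{proof}

\begin{lemma}\label{le:stable}
The category $\Dr(\cor_X)$ is stable under the functors $\Phi_a$ and under limits. It contains the sheaves $\cor_{B_t(x)}$ and $P_{s,t}$ for $t\leq\alpha$.
\end{lemma}

\begin{proof}
Fix $0<t_0\leq\alpha$. By Proposition~\ref{pro:tame} and~\eqref{eq:balls}, $F$ is reflexive if and only if $H^*(\Phi_tF)_x\to H^*(\Phi_sF)_x$ has finite rank for all $x$ and all $0<s<t\leq t_0$. This gives the stability under $\Phi_a$ for $a\leq\alpha/2$, hence for all $a$. If $F$ and $G$ are $\eps$-isomorphic and $2\eps<t-s$, then $\Phi_tG\to\Phi_sG$ factors through $\Phi_{t-\eps}F\to\Phi_{s+\eps}F$. This gives the stability under limits. Finally, $\cor_{B_t(x)}\simeq\Phi_t\cor_{\{x\}}$.
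\end{proof}

\begin{lemma}\label{le:finite}
Let $F,G$ be reflexive, let $0\leq a<b\leq\alpha$ and let $U'\Subset U$ be open sets. Then the map
\[
\Hom^*((\Phi_aF)_U,G)\to\Hom^*((\Phi_bF)_{U'},G)
\]
has finite rank.
\end{lemma}

\begin{proof}
Since $F$ satisfies (d) and $G$ satisfies (b) in Proposition~\ref{pro:tame}, the second formula in~\eqref{eq:H} shows that $\shh$ satisfies (b), hence (c). Choose $V$ open and relatively compact with $(X\times U')\cap\Delta_b\subset V\times U'$. By the first formula in~\eqref{eq:H}, our map is
\[
H^*(X\times U,(X\times U)\setminus\Delta_a;\shh)\to H^*(V\times U',(V\times U')\setminus\Delta_b;\shh),
\]
and (c) applies because $a<b$.
\end{proof}

Set $\eps_n=2^{-n}\alpha$ and choose open sets $U_n\Subset U_{n+1}$ with union $X$, taking $U_n=X$ if $X$ is compact. Set $\Theta_nF=(\Phi_{\eps_n}F)_{U_n}$. The kernels $\cor_{\Delta_{\eps_n}\cap(X\times U_n)}$ of the functors $\Theta_n$ form an inductive system with colimit $\cor_\Delta$. We get a triangle $\bigoplus_n\Theta_nF\to\bigoplus_n\Theta_nF\to F\xrightarrow{+1}$, hence an exact sequence
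\begin{equation}\label{eq:milnor}
0\to{\varprojlim}^1\Hom(\Theta_nF,G[-1])\to\Hom(F,G)\to\varprojlim\Hom(\Theta_nF,G)\to0 .
\end{equation}
Let $I_n(F,G)$ be the kernel of $\Hom(F,G)\to\Hom(\Theta_nF,G)$. It consists of the morphisms $f$ such that $f\rho_{\eps_n}$ vanishes on $U_n$. Since $\Theta_n\to\id$ is a morphism of functors, the $I_n$ form a decreasing sequence of two-sided ideals of the category $\Derb(\cor_X)$.

\begin{lemma}\label{le:criterion}
Let $F,G$ be two sheaves. Assume that for all $A,B\in\{F,G\}$:
\begin{enumerate}[\rm(a)]
\item the projective system $\Hom^*(\Theta_nA,B)$ satisfies the Mittag-Leffler condition,
\item the spaces $I_n(A,B)/I_{n+1}(A,B)$ are finite-dimensional.
\end{enumerate}
Then, for all $A,B\in\{F,G\}$,
\begin{equation}\label{eq:complete}
\Hom(A,B)\simeq\varprojlim\Hom(A,B)/I_n(A,B).
\end{equation}
If moreover $\dist(F,G)=0$, then $F\simeq G$.
\end{lemma}

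\begin{proof}
(i) By (a) and~\eqref{eq:milnor}, $\Hom(A,B)\simeq\varprojlim\Hom(\Theta_nA,B)$. This implies~\eqref{eq:complete}. It also implies that for $n$ fixed and $m$ large, $\Hom(\Theta_mA,B)$ and $\Hom(A,B)$ have the same image in $\Hom(\Theta_nA,B)$.

\step(ii) Assume $\dist(F,G)=0$ and let us show that $F$ and $G$ are isomorphic modulo $I_n$. Set $\delta=\eps_{n+1}$ and $\eps=\eps_m\leq\delta$ with $m$ large, and let $(u,v)$ be an $\eps$-isomorphism. By (i), there are $f\colon F\to G$ and $g\colon G\to F$ such that $f\rho_\delta=u\rho_{\delta-\eps}$ and $g\rho_\delta=v\rho_{\delta-\eps}$ on $U_{n+1}$. On this open set,
\[
gf\rho_{\delta+\eps}=gu\rho_\delta=g\rho_\delta\Phi_\delta(u)=v\rho_{\delta-\eps}\Phi_\delta(u)=v\Phi_\eps(u)\rho_{\delta-\eps}=\rho_{\delta+\eps}.
\]
Since $\delta+\eps\leq\eps_n$, we get $gf-\id\in I_n$. Similarly $fg-\id\in I_n$.

\step(iii) If $J$ is a finite-dimensional two-sided ideal of a $\cor$-algebra $R$, the units of $R/J$ lift to units of $R$. Indeed, the Jacobson radical $N=J\cap\mathrm{rad}(R)$ of $J$ is a nilpotent ideal of $R$. The semisimple algebra $J/N$ has an identity element, which is a central idempotent of $R/N$. Hence $R/N\simeq R/J\times J/N$, and units lift modulo $N$.

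\step(iv) Let $S_n\subset\Hom(F,G)/I_n$ be the set of isomorphisms modulo $I_n$. By (ii), it is a non-empty torsor under the units of $\End(F)/I_n$. By (b) and (iii), the maps $S_{n+1}\to S_n$ are surjective. Choose a compatible sequence in the $S_n$. The inverses are also compatible, and~\eqref{eq:complete} gives two mutually inverse morphisms between $F$ and $G$.
\end{proof}

\begin{theorem}\label{th:refl}
Let $X$ be a good metric space, let $F\in\Dr(\cor_X)$ and let $G\in\Derb(\cor_X)$. If $\dist(F,G)=0$, then $F\simeq G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:stable}, $G$ is reflexive. For $A,B$ reflexive, the transition maps of the system $\Hom^*(\Theta_nA,B)$ have finite rank by Lemma~\ref{le:finite}. So this system is Mittag-Leffler, and the spaces $\Hom(A,B)/I_n$ are finite-dimensional. Apply Lemma~\ref{le:criterion}.
\end{proof}

This proof also shows that for any reflexive $A$ and $B$, formula~\eqref{eq:complete} presents $\Hom(A,B)$ as a projective limit of finite-dimensional spaces. Thus the $I_n$ define a separated, linearly compact topology on $\Hom(A,B)$.

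\section{Main theorem}\label{sec:main}

From now on, $X$ satisfies~\eqref{hyp:X}. The functors $\Phi_a$ are then equivalences of categories.

By~\eqref{eq:verdier} and~\eqref{eq:balls}, the sheaf $\RD\cor_{B_t}$ represents $F\mapsto\Hom(\Phi_tF,\cor_{\{x\}})$. Hence $\RD\cor_{B_t}\simeq\Phi_t^{-1}\cor_{\{x\}}\simeq\cor_{B^\circ_t}[\dim X]$, the orientation sheaf being trivial on $B_t$. By reflexivity, $\RD\cor_{B_t^\circ}\simeq\cor_{B_t}[\dim X]$. The dual of $\cor_{B^\circ_s}\to\cor_{B^\circ_t}$ is non-zero and $\Hom(\cor_{B_t},\cor_{B_s})\simeq\cor$, so
\begin{equation}\label{eq:dualP}
\RD\cor_{B^\circ_t\setminus B^\circ_s}\simeq P_{s,t}[\dim X]\qquad(0<s<t\leq\alpha).
\end{equation}

\subsection{Weakly reflexive sheaves}

\begin{definition}
A sheaf $F$ is \emph{weakly reflexive} if $C_aF$ is reflexive for all $a>0$. We denote by $\Dwr(\cor_X)$ the category of such sheaves.
\end{definition}

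Since $C_{a+b}F$ is an extension of $C_aF$ by $\Phi_aC_bF$, it is enough to check this for $a\leq\alpha/2$. Therefore $\Dwr(\cor_X)$ is triangulated. It contains $\Dr(\cor_X)$. It also contains all local systems, for which $C_aF\simeq0$. Those of infinite rank are not reflexive.

\begin{lemma}\label{le:weak}
For a sheaf $F$, the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $F$ is weakly reflexive.
\item If $P$ is reflexive, has compact support and is $c$-small for some $c$, then $\Hom^*(P,F)\to\Hom^*(\Phi_\eps P,F)$ has finite rank for all $\eps>0$.
\item The map $\Hom^*(P_{s,t},F)\to\Hom^*(P_{s',t'},F)$ has finite rank for every center $x$, whenever $s<s'$ and $t<t'$.
\end{enumerate}
Moreover, $\Dwr(\cor_X)$ is stable under the functors $\Phi_a^{-1}$ and under limits.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). For $w\colon P\to\Phi_cF[i]$, one has $\Phi_c(\rho_cw)=w\rho_c(P)=0$, hence $\rho_cw=0$. So $\Hom^*(P,F)$ injects into $\Hom^*(P,C_cF)$, and likewise with $\Phi_\eps P$ in place of $P$. We may assume $\eps\leq\alpha$. It remains to apply Lemma~\ref{le:finite} to $P$ and $C_cF$, with $U=X$ and $U'$ containing the support of $\Phi_\eps P$.

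\step(b)$\Rightarrow$(c). The morphism $P_{s',t'}\to P_{s,t}$ factors through $\rho_\eps(P_{s,t})$ for $\eps$ small.

\step(c)$\Rightarrow$(a). Let $a\leq\alpha/2$ and let $\Psi$ be the right adjoint of the functor with kernel $\cor_{\Delta_a\setminus\Delta}$. One has $H^*_{B_t}(X;\Psi F)\simeq\Hom^*(P_{t,t+a},F)$, compatibly with $t\leq\alpha/2$. So $\Psi F$ is reflexive by Proposition~\ref{pro:tame}~(d). The exact sequence $0\to\cor_{\Delta_a\setminus\Delta}\to\cor_{\Delta_a}\to\cor_\Delta\to0$ gives a triangle $F\to\Phi_a^{-1}F\to\Psi F\xrightarrow{+1}$ whose first arrow is adjoint to $\rho_a$. Hence $C_aF\simeq\Phi_a\Psi F$ is reflexive.

\medskip
Condition (b) is stable under $\Phi_a^{-1}$, since $\Phi_aP$ has the same properties as $P$. Let $(u,v)$ be a $\delta$-isomorphism between $F$ and $G$. For $w\colon P\to G$ one has $w\rho_{3\delta}=u\Phi_\delta(v\Phi_\delta(w)\rho_\delta)$. So $\Hom^*(P,G)\to\Hom^*(\Phi_{3\delta}P,G)$ factors through $\Hom^*(\Phi_\delta P,F)\to\Hom^*(\Phi_{2\delta}P,F)$. Thus (b) is stable under limits.
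\end{proof}

\begin{proposition}\label{pro:compact}
Assume that $X$ is compact. If $F$ is weakly reflexive and $\dist(F,G)=0$, then $F\simeq G$.
\end{proposition}

\begin{proof}
The sheaf $G$ is weakly reflexive by Lemma~\ref{le:weak}. Let us check the hypotheses of Lemma~\ref{le:criterion} for $A,B$ weakly reflexive. Set $\eps=\eps_{n+1}$, so that $\Theta_{n+1}=\Phi_\eps$ and $\Theta_n=\Phi_{2\eps}$.

\step(a) Let $A'=\Phi_\eps^{-1}A$ and $P=C_{2\eps}A'[-1]$. Then $P$ is reflexive and $4\eps$-small, and we have triangles
\[
P\to\Phi_\eps A\to A'\xrightarrow{+1},\qquad \Phi_\eps P\to\Phi_{2\eps}A\xrightarrow{\rho_{2\eps}}A\xrightarrow{+1}.
\]
Let $W_\infty\subset W$ be the images of $\Hom^*(A,B)$ and $\Hom^*(\Phi_\eps A,B)$ in $\Hom^*(\Phi_{2\eps}A,B)$. By the second triangle, $W/W_\infty$ is the image of $\Hom^*(\Phi_\eps A,B)$ in $\Hom^*(\Phi_\eps P,B)$. This map factors through $\Hom^*(P,B)$, so $W/W_\infty$ is finite-dimensional by Lemma~\ref{le:weak}~(b). For $m>n$, the images of $\Hom^*(\Theta_mA,B)$ in $\Hom^*(\Theta_nA,B)$ lie between $W_\infty$ and $W$. Hence they stabilize.

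\step(b) The space $I_n(A,B)$ is the image of $\Hom(C_{2\eps}A,B)$. So $I_n/I_{n+1}$ is a quotient of the image of $\Hom(C_{2\eps}A,B)\to\Hom(\Phi_\eps C_{2\eps}A,B)$, which is finite-dimensional by Lemma~\ref{le:weak}~(b).
\end{proof}

Up to finite-dimensional spaces, the sections of a weakly reflexive sheaf behave like those of a local system.

\begin{lemma}\label{le:continuation}
Let $F$ be weakly reflexive. All radii below belong to $]0,\alpha[$.
\begin{enumerate}[\rm(i)]
\item Let $s<s'$ and $s<t$. The elements of $H^0(B_{s'}(x);F)$ whose restriction to $B_s(x)$ extends to $B_t(x)$ form a subspace of finite codimension.
\item Let $W$ be open and connected, and let $S$ be a subspace of $H^0(W;F)$. If $S$ has finite-dimensional image in $H^0(K;F)$ for one closed ball $K\subset W$, the same holds for all closed balls $K\subset W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:balls}, we have exact sequences, compatible with $s$,
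\[
H^{-1}(B_s;C_aF)\to H^0(B_{s+a};F)\to H^0(B_s;F)\to H^0(B_s;C_aF).
\]

\noindent(i) Take $a=t-s$ and use that $H^0(B_{s'};C_aF)\to H^0(B_s;C_aF)$ has finite rank.

\step(ii) Assume that $S$ has finite-dimensional image on $B_s(x)$, and let $t>s$ with $B_t(x)\subset W$. Choose $t'>t$ with $B_{t'}(x)\subset W$. Set $a=t'-s$ and let $0<\eta<\min(s,t'-t)$. On $B_{t'}$, a subspace of finite codimension of $S$ comes from $H^{-1}(B_s;C_aF)$, and this last space has finite-dimensional image in $H^{-1}(B_{s-\eta};C_aF)$. So $S$ has finite-dimensional image on $B_{t'-\eta}$, hence on $B_t$.

It follows that the set of points of $W$ having a neighborhood on which $S$ has finite-dimensional image is closed in $W$. Being open and non-empty, it is equal to $W$. The previous paragraph then applies to every center.
\end{proof}

\subsection{Phantom morphisms}

Consider a triangulated subcategory $\shc$ of $\Derb(\cor_X)$ such that
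\begin{equation}\label{hyp:C}
\left\{\parbox{0.8\textwidth}{either $\shc$ contains $\Dr(\cor_X)$, or the balls of radius at most $\alpha$ are subanalytic and $\shc$ contains all limits of $\R$-constructible sheaves.}\right.
\end{equation}
We shall only use that $\shc$ contains the following sheaves:
\begin{itemize}
\item the $\R$-constructible sheaves,
\item the sheaves $\cor_A$, for $A$ a connected component of an annulus $B_t\setminus B_s$ with $t<\alpha$,
\item the locally finite sums of sheaves $\RD\cor_{B_t(x)}$ with $t\leq\alpha$,
\item the sum and the product of any sequence $P_{s_j,t_j}$ with $t_j-s_j\to0$.
\end{itemize}
All of them are reflexive. Indeed, the annuli are locally connected since the distance is good, so that $\cor_A$ is a direct summand of $P_{s,t}$. By Lemma~\ref{le:small}, the last sheaves are limits of their finite partial sums. If the balls are subanalytic, all sheaves of the list are limits of $\R$-constructible ones. Hence $\shc$ contains them in both cases.

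In this subsection, \emph{we assume that $\shc$ satisfies~\eqref{hyp:C} and that $\dist$ is a distance on $\shc$}. We first derive a lifting property in $\shc$, and then show that it forces the objects of $\shc$ to be reflexive, or weakly so.

\begin{lemma}\label{le:split}
Let $T$ be a reflexive sheaf with $\End(T)=\cor$.
\begin{enumerate}[\rm(i)]
\item For any vector space $V$, the sheaf $T\otimes V$ is a direct summand of a product of copies of $T$.
\item Any sheaf $F$ can be written $(T\otimes V)\oplus F'$, where $T$ is not a direct summand of $F'$. If the pairing $\Hom(F,T)\times\Hom(T,F)\to\cor$ has infinite rank, $V$ is infinite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a set $\Lambda$, the morphism $T\otimes\cor^\Lambda\to T^\Lambda$ induces at $x$ the map
\[
\varinjlim_{U\ni x}H^*(U;T)\otimes\cor^\Lambda\to\varinjlim_{U\ni x}H^*(U;T)^\Lambda .
\]
It is bijective by Proposition~\ref{pro:tame}~(b). Thus $T\otimes\cor^\Lambda\simeq T^\Lambda$, and $V$ is a direct summand of some $\cor^\Lambda$.

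\step(ii) Let $\Lambda=\Hom(F,T)$, and let $V$ be a complement to the kernel of the map $\Hom(T,F)\to\cor^\Lambda$ given by the pairing. The composition $T\otimes V\to F\to T^\Lambda\simeq T\otimes\cor^\Lambda$ is induced by the injection $V\to\cor^\Lambda$, so it has a left inverse. Hence $F\simeq(T\otimes V)\oplus F'$. A morphism $F'\to T$, extended by zero to $F$, pairs to zero with $V$, hence with all of $\Hom(T,F)$. So $T$ is not a direct summand of $F'$.
\end{proof}

We shall use that if $A$ is a direct summand of an object of $\shc$, then $A\oplus A[1]\in\shc$. Indeed, this is the cone of the projector onto a complement of $A$.

\begin{lemma}\label{le:phantom}
Let $T=\cor_A$, where $A$ is a connected subanalytic open set or an annulus $B_t\setminus B_s$ with $t<\alpha$. Let $g\colon F\to Q$ be a morphism of $\shc$ and let $q\colon T\to Q$. Assume that for every $\eps>0$ there is $e\colon T\to F$ with $(q-ge)\rho_\eps=0$. Then $q=ge$ for some $e\colon T\to F$.
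\end{lemma}

\begin{proof}
(i) Let $H[1]$ be a cone of $g$. The composition $\varphi\colon T\to Q\to H[1]$ satisfies $\varphi\rho_\eps=0$ for all $\eps>0$. Call such a morphism a \emph{phantom}. We have to show that every phantom $\varphi\colon T\to H[1]$ with $H\in\shc$ is zero. Since $T$ is the direct sum of the constant sheaves on the components of $A$, we may replace $A$ by a component. Then $T\in\shc$, $T$ is reflexive and $\End(T)=\cor$.

\step(ii) Applying Lemma~\ref{le:split} twice, write $H=(T\otimes V)\oplus(T[-1]\otimes V')\oplus H'$, where neither $T$ nor $T[-1]$ is a direct summand of $H'$. A phantom $T\to T[i]$ belongs to all the $I_n$, so it is zero. By Lemma~\ref{le:split}~(i), the first two components of $\varphi$ are zero. Replacing $H$ by $H'\oplus H'[1]\in\shc$, we may therefore assume that $T$ is not a direct summand of $H$.

\step(iii) Consider a triangle $H\xrightarrow{i}G\xrightarrow{p}T\xrightarrow{\varphi}H[1]$ in $\shc$. For each $\eps>0$ there is $\sigma\colon\Phi_\eps T\to G$ with $p\sigma=\rho_\eps$. The two morphisms
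\[
G\xleftarrow{\ (i,\sigma)\ }H\oplus\Phi_\eps T\xrightarrow{\ \id\oplus\rho_\eps\ }H\oplus T
\]
have cone $C_\eps T$; for the first one, this is the octahedral axiom. By Lemma~\ref{le:small}, $\dist(G,H\oplus T)=0$. Hence $G\simeq H\oplus T$, and there is a split monomorphism $h\colon T\to G$. If $ph=0$, then $h$ factors through $H$, contrary to (ii). So $ph$ is a non-zero scalar, and $\varphi=0$.
\end{proof}

\begin{proposition}\label{pro:local}
Every object of $\shc$ is weakly reflexive.
\end{proposition}

\begin{proof}
Assume that $F\in\shc$ is not. By Lemma~\ref{le:weak}, after shifting $F$, there are a center $x$ and radii $s<s'$, $t<t'$ such that $M(s,t)\to M(s',t')$ has infinite rank, where $M(\sigma,\tau)=\Hom(P_{\sigma,\tau},F)$. We get a contradiction in four steps.

\step(i) Let $c$ be the infimum of the $\tau\in\,]s,t]$ such that $M(s,\tau)\to M(s',t')$ has infinite rank. This map is zero for $\tau\leq s'$, so $s<c<t'$. Choose a sequence $\delta_j>0$ decreasing to $0$, with $s<c-\delta_1$ and $t'':=c+\delta_1<t'$. Choose inductively elements $w_j\in M(s,c+\delta_j)$ whose images in $M(s',t')$ are linearly independent.

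Let $s<\tau<c$. The sequence $M(s,\tau)\to M(s,t')\to M(\tau,t')$ is exact, and $M(s,\tau)$ has finite-dimensional image in $M(s',t')$. Hence
\begin{equation}\label{eq:span}
\text{the $w_j$ span an infinite-dimensional subspace of $M(\tau,t')$ for all $\tau\in\,]s,c[$.}
\end{equation}

\step(ii) Set $T=P_{s,c}$ and consider the exact sequences
\[
0\to P_{c,c+\delta_j}\to P_{s,c+\delta_j}\to T\to0 .
\]
The restrictions of the $w_j$ define a morphism from $R=\bigoplus_jP_{c,c+\delta_j}$ to $F$. Let $F_1\in\shc$ be its cone and set $E=\Hom(T,F_1)$. The composition of $w_j$ with $F\to F_1$ comes from an element $e_j\in E$.

We claim that $E\to\Hom(P_{\tau,t''},F_1)$ has infinite rank for all $\tau\in\,]s,c[$. Otherwise the images of the $e_j$ span a finite-dimensional space. Then, in the span of the $w_j$ in $M(\tau,t'')$, a subspace of finite codimension comes from $\Hom(P_{\tau,t''},R)$. Let $\tau<\tau'<c$. Since $R$ is reflexive, Lemma~\ref{le:weak}~(c) shows that this subspace has finite-dimensional image in $M(\tau',t')$. This contradicts~\eqref{eq:span}.

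The kernels of the maps $E\to\Hom(P_{c-\delta_j,t''},F_1)$ thus form an increasing sequence of subspaces of infinite codimension. Let $\lambda_j$ be the linear forms on $E$ given by Lemma~\ref{le:flag}.

\step(iii) Set $Y_j=B^\circ_{c+\delta_j}\setminus B^\circ_{c-\delta_j}$, and let $0<\eta_j<\min(\delta_j,c-\delta_j-s)$. For any sheaf $G$, the map $\Hom(T,G)\to\Hom(P_{c-\delta_j,t''},G)$ factors, functorially in $G$, as
\begin{equation}\label{eq:factor}
\Hom(T,G)\to\Hom(\Phi_{\eta_j}T,G)\to H^0_c(Y_j;G)\to\Hom(P_{c-\delta_j,t''},G).
\end{equation}
To see this, take an injective resolution of $G$. Denote by $\Gamma_\tau$ (resp.\ $\Gamma^\circ_\tau$) the complex of its sections with support in $B_\tau$ (resp.\ with compact support in $B^\circ_\tau$). Then~\eqref{eq:factor} is induced by the obvious maps
\[
\Gamma_c/\Gamma_s\to\Gamma_{c+\eta_j}/\Gamma_{s+\eta_j}\to\Gamma^\circ_{c+\delta_j}/\Gamma^\circ_{c-\delta_j}\to\Gamma_{t''}/\Gamma_{c-\delta_j}.
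\]
Therefore $\lambda_j$ comes from a linear form on $H^0_c(Y_j;F_1)$. By~\eqref{eq:verdier}, this form is a morphism $g_j\colon F_1\to Q_j:=\RD\cor_{Y_j}$. By~\eqref{eq:dualP}, the sheaf $Q=\prod_jQ_j$ is reflexive and belongs to $\shc$. Set $g=(g_j)_j\colon F_1\to Q$.

\step(iv) Let $\mu_j$ be the composition $\Hom(T,Q)\to\Hom(T,Q_j)\to H^0_c(Y_j;Q_j)\to\cor$, where the last arrow corresponds to $\id_{Q_j}$ by~\eqref{eq:verdier}. One has $\mu_j(ge)=\lambda_j(e)$ for $e\in E$. By~\eqref{eq:factor}, and since $T$ has compact support, $\mu_j$ vanishes on $I_n(T,Q)$ for $n$ large. So $\mu=(\mu_j)_j$ is a continuous linear map from the linearly compact space $\Hom(T,Q)$ to $\cor^\N$.

For $n$ large, $I_n(T,Q)$ is the kernel of the composition with $\rho_{\eps_n}$. Hence Lemma~\ref{le:phantom} says that the subspace $gE$ is closed in $\Hom(T,Q)$. It is then linearly compact, and $\mu(gE)$ is closed in $\cor^\N$. But $\mu(gE)=\cor^{(\N)}$, which is not closed.
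\end{proof}

On a non-compact manifold, phantoms can also be created at infinity, provided that the dimension is at least two. On the line we shall use the next example instead.

\begin{example}\label{exa:line}
Let $X=\R$. Recall that $\Hom(\cor_{[a,b[},\cor_{[c,d[})$ is $\cor$ if $a\leq c<b\leq d$ and is zero otherwise, infinite endpoints being allowed~\cite{KS18}. Also, $\Phi_\delta\cor_{[a,b[}\simeq\cor_{[a-\delta,b-\delta[}$, so that $\cor_{[a,b[}$ is $(b-a)$-small.

For two sequences $a,b$ of positive numbers tending to $+\infty$, consider, in the abelian category of sheaves,
\[
S(a,b)=\bigoplus_{m\in\N}\cor_{[-a_m,b_m[}\ \subset\ \Pi(a,b)=\prod_{m\in\N}\cor_{[-a_m,b_m[}.
\]
On a bounded interval almost all factors are constant. So the quotient is the constant sheaf with stalk $\cor^\N/\cor^{(\N)}$. Let $\she^0(a,b)$ (resp.\ $\she^1(a,b)$) be the inverse image of the line spanned by the characteristic function of the even (resp.\ odd) integers. These sheaves are extensions of $\cor_\R$ by $S(a,b)$. Set $p_m=\sqrt m$ and $\she^i=\she^i(p,p)$. We claim that
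\[
\dist(\she^0,\she^1)=0\quad\text{and}\quad\she^0\not\simeq\she^1 .
\]

\noindent(i) Decreasing each $a_m$ by at most $\delta$ gives an epimorphism between the sheaves $\she^0(a,b)$, and increasing each $b_m$ by at most $\delta$ gives a monomorphism. The kernel and the cokernel are sums of sheaves $\cor_{[c,d[}$ with $d-c\leq\delta$. By Lemma~\ref{le:small}, $\she^0(a,b)$ depends continuously on $(a,b)$ for the uniform distance. Let $p^N$ be obtained from $p$ by exchanging $p_{2j}$ and $p_{2j+1}$ for all $j\geq N$. Then $p^N\to p$ uniformly, and permuting the factors gives $\she^0(p^N,p^N)\simeq\she^1$. Hence $\dist(\she^0,\she^1)=0$.

\step(ii) Let $f\colon\she^0\to\she^1\subset\Pi(p,p)$ be a morphism. The intervals $[-p_m,p_m[$ are strictly nested, so there is no non-zero morphism between two distinct factors. Hence $f$ agrees on $S(p,p)$ with a diagonal endomorphism of $\Pi(p,p)$. The two agree on $\she^0$, because $\Hom(\cor_\R,\Pi(p,p))=0$. A diagonal map preserves the sequences supported on the even integers. So $f$ induces zero on the quotients by $S(p,p)$, and $f$ is not surjective.

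\medskip
Note that $\she^0$ and $\she^1$ are weakly $\R$-constructible. Moreover, if $L$ is the constant sheaf with stalk $\cor^{(\N)}$, the natural morphisms
\begin{equation}\label{eq:zigzag}
L\to\bigoplus_m\cor_{[-p_m,+\infty[}\leftarrow S(p,p)\to\she^i
\end{equation}
have $\R$-constructible cones.
\end{example}

\begin{proposition}\label{pro:infinity}
If $X$ is not compact, every object of $\shc$ is reflexive.
\end{proposition}

\begin{proof}
Assume that $F\in\shc$ is not reflexive. By Proposition~\ref{pro:local}, Lemma~\ref{le:continuation} applies to all objects of $\shc$. By Proposition~\ref{pro:tame}, after shifting $F$, there are $z_0\in X$ and $0<r\leq\alpha/12$ such that $H^0(B_{5r}(z_0);F)\to H^0(K;F)$ has infinite rank, where $K=B_r(z_0)$.

\step(i) Since the distance is good, $X$ is complete and two points at distance at most $\alpha$ have a midpoint. They are thus joined by a geodesic segment. We may therefore replace $d$ by the associated length distance, without changing the sets $\Delta_a$ for $a\leq\alpha$. By the Hopf--Rinow theorem~\cite[\S2.5]{BBI01}, $X$ is then geodesic and its closed balls are compact. As $X$ is not compact, Ascoli's theorem gives an isometric embedding $\gamma\colon[0,+\infty[\,\to X$ with $\gamma(0)=z_0$. Set $z_i=\gamma(6ri)$ for $i\geq0$.

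If $\dim X=1$, then $X$ is isometric to $\R$. In this case we take for $\gamma$ an isometry $\R\to X$, and let $i$ range over $\Z$.

\step(ii) Choose $5r=r_0>r_1>\cdots>4r$ and set $Z_j=\bigcup_{|i|\leq j}B_{r_j}(z_i)$. Only consecutive balls meet. We claim that $H^0(Z_j;F)\to H^0(K;F)$ has infinite rank for all $j$. Indeed, by Lemma~\ref{le:continuation}~(i), for $w$ in a subspace of finite codimension of $H^0(Z_j;F)$, the restriction of $w$ to $B_{r_{j+1}}(z_j)$ extends to $B_{11r}(z_j)$. This ball contains $B_{r_{j+1}}(z_{j+1})$. If $\dim X=1$, do the same at $z_{-j}$. By Mayer--Vietoris, $w|_K$ extends to $Z_{j+1}$, and the claim follows by induction.

Choose connected subanalytic open sets $V_i$ with $B_{3r}(z_i)\subset V_i\subset B_{4r}(z_i)$, for instance finite unions of small coordinate balls. Set $W_j=\bigcup_{|i|\leq j}V_i$ and $W=\bigcup_iV_i$. The set $W$ is connected and subanalytic, and contains the image of $\gamma$. By the claim, there are $w_j\in H^0(W_j;F)$ whose restrictions to $K$ are linearly independent. The sum $R=\bigoplus_j\cor_{W\setminus W_j}[-1]$ is locally finite, hence $\R$-constructible. Let $F_1\in\shc$ be the cone of the morphism $R\to F$ with components
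\[
\cor_{W\setminus W_j}[-1]\to\cor_{W_j}\xrightarrow{w_j}F .
\]
Then $F\to F_1$ is an isomorphism on $W_0\supset K$, and the image of each $w_j$ in $H^0(W_j;F_1)$ extends to $W$. Therefore
\begin{equation}\label{eq:global}
H^0(W;F_1)\to H^0(K;F_1)\text{ has infinite rank.}
\end{equation}

\step(iii) Assume $\dim X\geq2$. For $j\in\N$, set $K_j=B_{r/j}(z_j)$ and $y_j=\gamma(6rj+2r/j)$. The open set $A=W\setminus\{y_j;\,j\in\N\}$ is connected and subanalytic, and contains $K$ and all the $K_j$. Set $T=\cor_A$ and $E=\Hom(T,F_1)=H^0(A;F_1)$. Let $N_j$ be the sum of the kernels of the maps $E\to H^0(K_i;F_1)$ for $i\leq j$. By Lemma~\ref{le:continuation}~(ii), $N_j$ has finite-dimensional image in $H^0(K;F_1)$. By~\eqref{eq:global}, it has infinite codimension in $E$.

Let $\lambda_j$ be the linear forms given by Lemma~\ref{le:flag}. Each $\lambda_j$ comes from a linear form on $H^0(K_j;F_1)$, that is, from a morphism $F_1\to\RD\cor_{K_j}$. Together they define a morphism $g$ from $F_1$ to $Q=\prod_j\RD\cor_{K_j}$. This product is a locally finite sum, so $Q\in\shc$. By~\eqref{eq:verdier} and~\eqref{eq:balls}, for $0\leq\eps\leq r$,
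\[
\Hom(\Phi_\eps T,Q)\simeq\prod_jH^0(B_{\eps+r/j}(z_j);\cor_A)^\vee .
\]
For $\eps=0$ this space is $\cor^\N$, and $ge=(\lambda_j(e))_j$. Thus $gE=\cor^{(\N)}$. For $\eps>0$, the $j$-th factor vanishes as soon as $r/j\leq\eps$, because the ball is connected and contains $y_j\notin A$. Hence $q=(1,1,\dots)$ satisfies the hypothesis of Lemma~\ref{le:phantom}, but not its conclusion. This is a contradiction.

\step(iv) Assume $X=\R$, so that $W=\R$. Set $E=\Hom(\cor_\R,F_1)$. For $e\in E$, let $\theta_j(e)\in H^1_c(]-j,j[;F_1)$ be the image by $e$ of the generator of $H^1_c(]-j,j[;\cor)$. Consider the exact sequence
\[
E\to H^0(]-\infty,-j];F_1)\oplus H^0([j,+\infty[;F_1)\xrightarrow{\partial}H^1_c(]-j,j[;F_1).
\]
Up to sign, $\theta_j(e)=\partial(0,e)$. So an element of $\ker\theta_j$ is the sum of two elements of $E$, each vanishing on a half-line. By Lemma~\ref{le:continuation}~(ii) and~\eqref{eq:global}, $\theta_j$ has infinite rank. Choose linear forms $c_j$ on $H^1_c(]-j,j[;F_1)$ such that the forms $c_j\theta_j$ on $E$ are linearly independent.

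By~\eqref{eq:verdier}, we may regard $c_j$ as a morphism $F_1\to\cor_{[-j,j]}$, in such a way that $c_j\circ e$ is $c_j(\theta_j(e))$ times the restriction $\cor_\R\to\cor_{[-j,j]}$. Composing the $c_j$ with $\cor_{[-j,j]}\to\cor_{\R\setminus[-j,j]}[1]$, we get a triangle
\[
F_2\to F_1\to\prod_j\cor_{\R\setminus[-j,j]}[1]\xrightarrow{+1}.
\]
The product is locally finite, so $F_2\in\shc$. Each $e\in E$ lifts to $\tilde e\colon\cor_\R\to F_2$, and each composition $F_2\to F_1\to\cor_{[-j,j]}$ lifts to $b_j\colon F_2\to\cor_\R$. One has $b_j\tilde e=c_j(\theta_j(e))$. By Lemma~\ref{le:split}~(ii), the constant sheaf $L$ with stalk $\cor^{(\N)}$ is a direct summand of $F_2$. Hence $L\oplus L[1]\in\shc$. By~\eqref{eq:zigzag}, $\shc$ contains $\she^0\oplus L[1]$ and $\she^1\oplus L[1]$. These sheaves are at distance zero, and their cohomology sheaves of degree $0$ are not isomorphic. This is a contradiction.
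\end{proof}

\subsection{The largest category}

\begin{theorem}\label{th:main}
Let $X$ satisfy~\eqref{hyp:X}. Set $\shd=\Dr(\cor_X)$ if $X$ is not compact, and $\shd=\Dwr(\cor_X)$ if $X$ is compact.
\begin{enumerate}[\rm(i)]
\item The category $\shd$ is triangulated, is stable under limits and contains all $\R$-constructible sheaves.
\item Let $F\in\shd$ and $G\in\Derb(\cor_X)$. If $\dist(F,G)=0$, then $F\simeq G$.
\item Let $\shc$ be a triangulated subcategory of $\Derb(\cor_X)$ satisfying~\eqref{hyp:C}. Then $\dist$ is a distance on $\shc$ if and only if $\shc\subset\shd$.
\end{enumerate}
In particular, $\shd$ is maximal among the triangulated subcategories on which $\dist$ is a distance.
\end{theorem}

\begin{proof}
(i) follows from Lemmas~\ref{le:stable} and~\ref{le:weak}, and (ii) from Theorem~\ref{th:refl} and Proposition~\ref{pro:compact}. In (iii), the condition is sufficient by (ii), and necessary by Propositions~\ref{pro:local} and~\ref{pro:infinity}.
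\end{proof}

For the convolution distance of~\cite{KS18}, this gives a metric characterization of reflexivity.

\begin{corollary}
Let $F$ be a sheaf on the Euclidean space $\R^n$, $n\geq1$. Then $F$ is reflexive if and only if $\dist$ is a distance on the triangulated category generated by $F$ and the limits of $\R$-constructible sheaves.
\end{corollary}

\begin{proof}
This category satisfies~\eqref{hyp:C}, and it is contained in $\Dr(\cor_{\R^n})$ if and only if $F$ is reflexive.
\end{proof}

\begin{remark}
The necessity in Theorem~\ref{th:main} is a statement on categories, and it fails for a single sheaf. The skyscraper sheaf at $x$ with stalk $\cor^{(\N)}$ is not reflexive. Yet it is isomorphic to any $G$ at distance zero from it: the $\eps$-isomorphisms show that $G$ is supported by $x$, and then give an isomorphism of the stalks at $x$. Note also that we neither use nor prove that every reflexive sheaf is a limit of constructible ones.
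\end{remark}

\begin{remark}
Theorem~3.4 of~\cite{PSW21} also asserts that two sheaves $F,G$, constructible up to infinity, are $a$-isomorphic if $\dist(F,G)\leq a<\alpha$. We make no such claim for reflexive sheaves when $a>0$. In the setting of that paper, where the proof requires $\{(x,y,t);\,d(x,y)\leq t\leq\alpha\}$ to be subanalytic up to infinity, the bound on $a$ can be removed as follows.

By~\cite[Lem.~3.3]{PSW21}, if $A$ and $B$ are constructible up to infinity, the map $\Hom(A,B)\to\Hom(\Phi_\eps A,B)$ is bijective for $\eps$ small. For any $a\geq0$, the functor $\Phi_a$ preserves such sheaves~\cite{Sc20}. If $\dist(F,G)\leq a$, then for $\eps$ small there is therefore an $(a+\eps)$-isomorphism of the form $(u\rho_\eps,v\rho_\eps)$, with $u\colon\Phi_aF\to G$ and $v\colon\Phi_aG\to F$. Its first equation reads $(v\Phi_a(u)-\rho_{2a})\rho_{2\eps}=0$. The same lemma, applied to $(\Phi_{2a}F,F)$, gives $v\Phi_a(u)=\rho_{2a}$. By symmetry, $(u,v)$ is an $a$-isomorphism.
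\end{remark}

\begin{thebibliography}{CCGGO09}

\bibitem[AIKL25]{AIKL25} T.~Asano, Y.~Ike, C.~Kuo and W.~Li, \emph{$C^0$-rigidity of Legendrians and coisotropics via sheaf quantization}, arXiv:2510.01746.

\bibitem[BGS26]{BGS26} U.~Bauer, C.~Gusel and L.~Scoccola, \emph{A metrically complete and Krull--Schmidt space of multiparameter persistence modules}, arXiv:2603.12049.

\bibitem[BG18]{BG18} N.~Berkouk and G.~Ginot, \emph{A derived isometry theorem for constructible sheaves on $\R$}, arXiv:1805.09694.

\bibitem[Bo84]{Bo84} A.~Borel et al., \emph{Intersection cohomology}, Progress in Math.~50, Birkh\"auser, 1984.

\bibitem[Br97]{Br97} G.~E.~Bredon, \emph{Sheaf theory}, 2nd ed., Graduate Texts in Math.~170, Springer, 1997.

\bibitem[BBI01]{BBI01} D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Math.~33, Amer. Math. Soc., 2001.

\bibitem[CCGGO09]{CCGGO09} F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~Guibas and S.~Oudot, \emph{Proximity of persistence modules and their diagrams}, Proc. 25th Symposium on Computational Geometry, 2009, 237--246.

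\bibitem[Gr66]{Gr66} B.~Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology \textbf{5} (1966), 241--243.

\bibitem[GV22]{GV22} S.~Guillermou and C.~Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, arXiv:2203.12977.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren der Math. Wiss.~292, Springer, 1990.

\bibitem[KS18]{KS18} M.~Kashiwara and P.~Schapira, \emph{Persistent homology and microlocal sheaf theory}, J. Appl. Comput. Topol. \textbf{2} (2018), 83--113.

\bibitem[Les15]{Les15} M.~Lesnick, \emph{The theory of the interleaving distance on multidimensional persistence modules}, Found. Comput. Math. \textbf{15} (2015), 613--650.

\bibitem[PS20]{PS20} F.~Petit and P.~Schapira, \emph{Thickening of the diagonal and interleaving distance}, arXiv:2006.13150.

\bibitem[PSW21]{PSW21} F.~Petit, P.~Schapira and L.~Waas, \emph{A property of the interleaving distance for sheaves}, arXiv:2108.13018.

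\bibitem[Sc20]{Sc20} P.~Schapira, \emph{Constructible sheaves and functions up to infinity}, arXiv:2012.09652.

\end{thebibliography}

\end{document}
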